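\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gpav}{\mathbf{gpav}}
\newcommand{\pen}{\mathbf{pen}}

\title{Core Stability for Public Goods under Matroid and Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the selection of indivisible public goods for voters with additive utilities, when the selected set must obey combinatorial constraints. Fain, Munagala and Shah (EC 2018) measured fairness in this setting by the $(\delta,\alpha)$-core, where $\delta$ is a multiplicative slack and $\alpha$ is an additive slack. They asked whether $\alpha$ can be made constant under packing constraints, and whether the $(0,1)$-core is non-empty under matroid and under matching constraints. We answer all three questions.

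Our main result concerns $K$ packing constraints of width $B\ge 16\ln(3K)/\delta^2$. We show that a committee in the $(\delta,1+\delta)$-core exists and can be found in deterministic polynomial time, even if a matroid constraint is also imposed. The previous additive slack grew with the instance, and no constant below $1$ is possible. For packing constraints of any width, we also find the exact threshold for the factor $\gamma=1+\delta$ above which a constant $\alpha$ suffices. It is the root of $\ln\gamma-1+1/\gamma=\ln(3K)/B$.

For matroids we show that the $(0,1)$-core is always non-empty, which is optimal. For matchings we show that it can be empty. Finally, we extend the matroid result to XOS utilities, where a multiplicative loss is necessary and a factor of $e$ suffices.

Our algorithm combines the smoothed Nash Welfare analysis of Mavrov, Munagala and Shen with an exponential penalty that takes the place of the packing constraints.
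\end{abstract}

\section{Introduction}

Many collective decisions select goods that everyone then shares. There is a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a family $\F\subseteq 2^C$ of feasible {\em committees}. Voter $i$ has value $u_{ij}\ge0$ for candidate $j$, and utility $u_i(W)=\sum_{j\in W}u_{ij}$ for committee $W$. Each voter's values are scaled so that the largest is $1$. Our positive results use only that $u_{ij}\in[0,1]$. We write $W+j$ and $W-j$ for adding and removing one candidate.

\subsection{Background and Motivation}

\paragraph{Constraints.} Fain, Munagala and Shah~\cite{FMS} studied three kinds of feasible families.
\begin{itemize}
\item {\sc Matroid}. The committee is an independent set of a matroid. This covers multiwinner elections, public decisions on several issues~\cite{CFS}, and the division of private goods. Utilities are monotone, so it makes no difference if we insist on a basis.
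\item {\sc Matching}. The candidates are the edges of a graph, and the committee is a matching.
\item {\sc Packing}. There are $K\ge1$ constraints
\[ L_k(W):=\sum_{j\in W}a_{kj}\le B,\qquad k\in[K], \]
with all $a_{kj}\in[0,1]$. The number $B\ge1$ is the {\em width}. Unequal right-hand sides are handled by scaling each row down to the smallest one. This covers Participatory Budgeting with several limited resources.
\end{itemize}

\paragraph{The Approximate Core.} A coalition $S$ could claim the right to choose the whole committee with probability $|S|/n$. The core asks that no coalition gains from this claim. Indivisibility makes some slack necessary.

\begin{definition}[$(\delta,\alpha)$-core~\cite{FMS}]\label{def:core}
A committee $W\in\F$ lies in the {\em $(\delta,\alpha)$-core} if there is no non-empty $S\subseteq V$ and $T\in\F$ such that
\[ \frac{|S|}{n}\,u_i(T)\ \ge\ (1+\delta)\,u_i(W)+\alpha\qquad\text{for all } i\in S, \]
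with strict inequality for some $i\in S$. If such $S$ and $T$ exist, we say that $S$ {\em blocks} $W$.
\end{definition}

A Pareto improvement of a committee in this core stays in it. Hence every existence result below can be met by a Pareto-optimal committee. The next example shows that, as observed in~\cite{FMS}, no constant $\alpha<1$ is achievable.

\begin{example}\label{eg:one}
Any $B$ candidates may be chosen. There are $B+1$ voters, and each values her own $B$ candidates at $1$ and the rest at $0$. Some voter gets nothing. She blocks whenever $\alpha<B/(B+1)$, whatever $\delta$ is. The constraint is both a matroid and a packing constraint of width $B$.
\end{example}

\paragraph{Three Questions.} The work of~\cite{FMS} finds a $(0,2)$-core committee for matroids and a $(\delta,O(1/\delta))$-core committee for matchings. For packing constraints of width $\omega(\log K/\delta^2)$, it finds a $(\delta,\alpha)$-core committee where $\alpha$ grows logarithmically with the instance. It leaves the following questions, and we know of no later progress on them.
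\begin{enumerate}
\item Under such packing constraints, can we take $\alpha=O(1)$ for constant $\delta>0$?
\item Is the $(0,1)$-core always non-empty for matroids?
\item Is the $(0,1)$-core always non-empty for matchings?
\end{enumerate}

\subsection{Smoothed Nash Welfare with a Penalty}

Our starting point is the work of Mavrov, Munagala and Shen~\cite{MMS} on a different notion, the restrained core. Their key idea is to use the {\em self-bounding} property of utilities. Under a smoothed logarithm, the losses a voter suffers from deleting each single committee member add up to at most $1$. Making room for a coalition therefore costs the other voters little, and an optimum of the smoothed Nash Welfare is approximately stable.

We use one of their scores. Let $\Phi$ be the piecewise linear function with $\Phi(0)=0$ and slope $1/h$ on $(h-1,h)$ for each integer $h\ge1$. It is concave, and it interpolates the harmonic numbers. Define
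\[ \gpav(W)=\frac1n\sum_{i\in V}\Phi(u_i(W)). \]

When candidates have different sizes, room cannot be made in small enough pieces, and optimizing this score over $\F$ fails. The following is a variant of an example in~\cite{FMS}.

\begin{example}\label{eg:knap}
There is one budget $B$, a large perfect square, and there are $n=B^{3/2}$ voters. Voter $1$ values $B^2$ candidates of size $1/B$. All others value $B$ candidates of size $1$. These values are $1$, and the remaining ones are $0$. Dropping $t\ge1$ large candidates lowers $n\cdot\gpav$ by at least $(n-1)t/B$. Spending the freed budget on voter $1$ raises it by $\Phi(tB)\le t(1+\ln B)$, which is smaller. So the optimum gives voter $1$ nothing, although her claim is worth $B^2/n=\sqrt B$.
\end{example}

We therefore drop the packing constraints and charge for them in the objective. The self-bounding property then does two jobs. It limits what a coalition can gain, as in~\cite{MMS}. It also limits the total charge that the voters are willing to pay, and this forces the committee to be feasible. All our polynomial time results use the following procedure, for a suitable score $\Psi$ and tolerance $\eps\ge0$.

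\begin{quote}
{\sc Local.} Start from $W=\emptyset$. While adding, deleting or swapping one candidate keeps $W$ independent and raises $\Psi(W)$ by more than $\eps/m$, make that move.
\end{quote}

An independent set with no such move is an {\em $\eps$-local optimum}. If no matroid is given, every set counts as independent. Matroids are accessed through an independence oracle.

\subsection{Our Contributions}

\paragraph{Packing Constraints.} Our main theorem answers the first question. For $r>0$, let
\[ \bar\gamma(r)=(1+\sqrt r)\,e^{r+\sqrt r}. \]

\begin{theorem}[Proved in Section~\ref{sec:packing}]\label{thm:packing}
Let $\F$ consist of the independent sets of a matroid that satisfy $K$ packing constraints of width $B$. For $\gamma=\bar\gamma(\ln(3K)/B)$, the $(\gamma-1,\gamma)$-core is non-empty. If $\delta\in(0,1]$ and $B\ge16\ln(3K)/\delta^2$, then a committee in the $(\delta,1+\delta)$-core can be found deterministically in time polynomial in the input size and $1/\delta$.
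\end{theorem}

The additive slack does not grow as $\delta$ shrinks. It tends to $1$, which is optimal by Example~\ref{eg:one}.

\paragraph{The Exact Multiplicative Threshold.} We next determine how small $\delta$ can be if any constant $\alpha$ is acceptable. The function $I(\gamma)=\ln\gamma-1+1/\gamma$ increases from $0$ to $\infty$ on $[1,\infty)$. Let $\gamma^*(r)$ be its inverse.

\begin{theorem}[Proved in Section~\ref{sec:sharp}]\label{thm:sharp}
Fix $r>0$, and consider packing instances with $\ln(3K)/B\le r$.
\begin{enumerate}
\item[(a)] For each $\gamma>\gamma^*(r)$ there is an $\alpha$, depending only on $r$ and $\gamma$, such that every instance has a non-empty $(\gamma-1,\alpha)$-core.
\item[(b)] For each $\gamma\in[1,\gamma^*(r))$ and each $\alpha$, some instance has an empty $(\gamma-1,\alpha)$-core.
\end{enumerate}
\end{theorem}

As $r\to0$ we have $\gamma^*(r)=1+\sqrt{2r}+O(r)$. So the width required by Theorem~\ref{thm:packing} is optimal up to a constant factor. As $r\to\infty$ we have $\gamma^*(r)\sim e^{r+1}$.

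\paragraph{Matroids and Matchings.} The other two questions have opposite answers.

\begin{theorem}[Proved in Section~\ref{sec:matroid}]\label{thm:matroid}
Under a matroid constraint, every $0$-local optimum of $\gpav$ lies in the $(0,1)$-core. A committee in the $(0,1+\eps)$-core can be found in time polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{theorem}[Proved in Section~\ref{sec:matching}]\label{thm:matching}
There is a matching instance whose $(\delta,\alpha)$-core is empty for all $\delta\ge0$ and $\alpha<4/3$.
\end{theorem}

Both proofs are short. The first combines inequalities from~\cite{MMS} with the exchange argument of~\cite{FMS}. The second uses a configuration known from the study of rainbow matchings.

\paragraph{Beyond Additive Utilities.} A utility is {\em XOS} if it is the maximum of finitely many additive functions, called clauses. We scale it so that all clause values lie in $[0,1]$. As in~\cite{MMS}, we use the global optimum for this class.

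\begin{theorem}[Proved in Section~\ref{sec:xos}]\label{thm:xos}
Under a matroid constraint and XOS utilities, every maximizer of $\gpav$ lies in the $(e-1,e)$-core. For every $\delta<1/9$ and every $\alpha$, the $(\delta,\alpha)$-core can be empty, even for a uniform matroid.
\end{theorem}

\paragraph{Summary of Results.} Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[htbp]
\centering\small
\begin{tabular}{||l|l|c|c|c||}
\hline
Constraints & Utility & Known~\cite{FMS} & This paper & Lower bound\\
\hline\hline
Packing, $B\ge16\ln(3K)/\delta^2$ & Additive & $\alpha$ logarithmic & $(\delta,1+\delta)$ & $\alpha\ge1$\\
\hline
Packing, $\ln(3K)/B\le r$ & Additive & -- & $1+\delta>\gamma^*(r)$ & $1+\delta\ge\gamma^*(r)$\\
\hline
Matroid & Additive & $(0,2)$ & $(0,1)$ & $\alpha\ge1$\\
\hline
Matching & Additive & $(\delta,O(1/\delta))$ & -- & $\alpha\ge4/3$\\
\hline
Matroid & XOS & -- & $(e-1,e)$ & $\delta\ge1/9$\\
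\hline
\end{tabular}
\caption{\label{tab}Guarantees for the $(\delta,\alpha)$-core. In the second row, $\alpha$ is a constant that depends on $r$ and $\delta$. The bounds $\alpha\ge1$ come from Example~\ref{eg:one}.}
\end{table}

\subsection{Other Related Work}

\paragraph{Other Notions of the Core.} Much of the literature scales down a coalition's budget, where Definition~\ref{def:core} scales down its utility. Constant approximations for that notion appear in~\cite{PS,JMW,MSWW}. Becker, Greger and Peters~\cite{BGP} recently proved that the exact core is non-empty in approval-based committee elections, even against fractional deviations. Langevin et al.~\cite{LNNRV} survey the later work on Participatory Budgeting, including a result of Skowron on the core up to one project. For a single budget, these recent results are stronger than ours in several respects. To our knowledge they do not cover general matroids or several packing constraints. We do not study the budget-scaled notion here.

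\paragraph{Harmonic Scores.} With approval utilities, $\gpav$ is Thiele's Proportional Approval Voting. Its proportionality under matroid constraints is studied in~\cite{MMS,MPS}. The paper~\cite{MMS} mentions Definition~\ref{def:core} as related work, but does not address the three questions.

\paragraph{Penalties and Rounding.} Exponential penalties are a standard tool for packing programs~\cite{Raghavan,PST}, and $I$ is the exponent in the Chernoff bound. The proof of Theorem~\ref{thm:sharp}(a) rounds a fractional solution and reserves some capacity for the voters that the rounding treats badly. Similar plans appear in~\cite{FMS,JMW}. What is new is that Theorem~\ref{thm:packing} serves all of those voters in a single step.

\section{Matroid Constraint: Proof of Theorem~\ref{thm:matroid}}\label{sec:matroid}

We begin with three lemmas that are also used in later sections. The first is the usual route from proportional fairness to the core.

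\begin{lemma}\label{lem:cert}
Let $W\in\F$, $a>0$ and $\gamma\ge1$. Suppose that for all $T\in\F$,
\[ \frac1n\sum_{i\in V}\frac{u_i(T)}{u_i(W)+a}\le\gamma. \]
Then $W$ lies in the $(\gamma-1,\gamma a)$-core.
\end{lemma}
\begin{proof}
If $S$ blocks using $T$, then the term of each $i\in S$ is at least $\gamma n/|S|$, and one of these terms is larger. So the sum exceeds $\gamma n$.
\end{proof}

The second lemma is from~\cite[Section 4]{MMS}. We give a proof to keep the paper self-contained.

\begin{lemma}\label{lem:phi}
Let $u$ be additive with values $u_j\in[0,1]$, and let $x=u(W)$. Then:
\begin{enumerate}
\item[(a)] $\Phi(x+u_j)-\Phi(x)\ge u_j/(x+1)$ for $j\notin W$.
\item[(b)] $\Phi(x)-\Phi(x-u_j)\ge u_j/(x+1)$ for $j\in W$.
\item[(c)] $\sum_{j\in W}\big(\Phi(x)-\Phi(x-u_j)\big)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=h+f$ with $h$ an integer and $f\in[0,1)$. By concavity of $\Phi$ and convexity of $t\mapsto1/t$,
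\[ \Phi(x+u_j)-\Phi(x)\ge u_j\big(\Phi(x+1)-\Phi(x)\big)=u_j\Big(\frac{1-f}{h+1}+\frac f{h+2}\Big)\ge\frac{u_j}{x+1}. \]
This is (a). Part (b) holds because the slope of $\Phi$ to the left of $x$ is at least $1/(x+1)$.

For (c), if $h=0$ the sum equals $x<1$. If $h\ge1$, then
\[ \Phi(x)-\Phi(x-u_j)=\frac{u_j}{h+1}+\frac{(u_j-f)^+}{h(h+1)}. \]
Suppose $q$ of the values in $W$ exceed $f$. If $q\le h$, then $\sum_{j\in W}(u_j-f)^+\le h(1-f)$. If $q\ge h+1$, the same sum is at most $x-(h+1)f=h(1-f)$. So the total in (c) is at most $\frac{h+f}{h+1}+\frac{1-f}{h+1}=1$.
\end{proof}

For a score $\Psi$ and a committee $W$, let $\Delta_j=\Psi(W+j)-\Psi(W)$ for $j\notin W$, and let $\nabla_j=\Psi(W)-\Psi(W-j)$ for $j\in W$.

\begin{lemma}\label{lem:swap}
Let $W$ be an $\eps$-local optimum of a submodular score $\Psi$, which need not be monotone. For every independent set $T$,
\[ \sum_{j\in T\setminus W}\Delta_j\ \le\ \sum_{j\in W\setminus T}\nabla_j+\eps. \]
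\end{lemma}
\begin{proof}
Augment the smaller of $W$ and $T$ with elements of the larger. This gives independent sets $W^+\supseteq W$ and $T^+\supseteq T$ of equal size, which are bases of a truncation of the matroid. By Brualdi's theorem~\cite{Brualdi}, there is a bijection $\pi:T^+\setminus W^+\to W^+\setminus T^+$ such that $W^+-\pi(j)+j$ is independent for every $j$. Its domain lies in $T\setminus W$ and its range lies in $W\setminus T$.

For $j$ in the domain, $W-\pi(j)+j$ is independent. By submodularity and local optimality,
\[ \Delta_j-\nabla_{\pi(j)}\le\Psi(W-\pi(j)+j)-\Psi(W)\le\eps/m. \]
Any other $j\in T\setminus W$ lies in $W^+$. It can be added to $W$, so $\Delta_j\le\eps/m$. Any $j\in W\setminus T$ outside the range can be deleted, so $-\nabla_j\le\eps/m$. Now add these inequalities, of which there are at most $m$.
\end{proof}

For a fixed $W$, define
\[ g_j=\frac1n\sum_{i\in V}\frac{u_{ij}}{u_i(W)+1}\quad(j\in C),\qquad d_j=\gpav(W)-\gpav(W-j)\quad(j\in W). \]
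We write $g(X)=\sum_{j\in X}g_j$, and likewise for other vectors. Note that $g(T)$ is the quantity in Lemma~\ref{lem:cert} with $a=1$. Averaging Lemma~\ref{lem:phi} over the voters gives
\begin{equation}\label{eq:three}
g_j\le\gpav(W+j)-\gpav(W)\ \ (j\notin W),\qquad g_j\le d_j\ \ (j\in W),\qquad d(W)\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
A concave function of a non-negative additive function is submodular, so $\gpav$ is submodular. Let $W$ be an $\eps$-local optimum and let $T$ be independent. By Lemma~\ref{lem:swap} and~\eqref{eq:three},
\[ g(T)=g(T\setminus W)+g(T\cap W)\le d(W\setminus T)+\eps+d(T\cap W)\le1+\eps. \]
By Lemma~\ref{lem:cert}, $W$ lies in the $(\eps,1+\eps)$-core. The case $\eps=0$ is the first claim.

For the second claim, run {\sc Local} with tolerance $\eps'=\eps/(m+1)$. Since $u_i(W)\le m$, we have $(1+\eps')(u_i(W)+1)\le u_i(W)+1+\eps$. So the output lies in the $(0,1+\eps)$-core. The score stays in $[0,1+\ln m]$, so the number of moves is polynomial.
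\end{proof}

\section{Packing Constraints: Proof of Theorem~\ref{thm:packing}}\label{sec:packing}

In this section we allow any capacity $B>0$, since Section~\ref{sec:sharp} needs this. Set
\[ r=\frac{\ln(3K)}B,\qquad \eta=r+\sqrt r,\qquad \kappa=1-e^{-\eta}. \]
For a tolerance $\eps\ge0$, define
\[ \pen(W)=\frac{1+\eps}{\kappa B}\sum_{k=1}^Ke^{\eta(L_k(W)-B)},\qquad \Psi(W)=\gpav(W)-\pen(W). \]
The score $\Psi$ is a sum of concave functions of non-negative additive functions, so it is submodular. We run {\sc Local} on $\Psi$ over all independent sets, without checking the packing constraints.

\begin{lemma}\label{lem:main}
Let $W$ be an $\eps$-local optimum of $\Psi$. Then $L_k(W)\le B$ for all $k$. Further, if $s\ge1$ and $T$ is an independent set with $L_k(T)\le sB$ for all $k$, then
\[ \frac1n\sum_{i\in V}\frac{u_i(T)}{u_i(W)+1}\le(1+\eps)\,s\,\bar\gamma(r). \]
\end{lemma}
\begin{proof}
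Let $z_k=e^{\eta(L_k(W)-B)}$ and $Z=\sum_kz_k$. Give candidate $j$ the {\em price} $p_j=\frac1B\sum_kz_ka_{kj}$.

For $a\in[0,1]$, convexity of the exponential gives $1-e^{-\eta a}\ge\kappa a$ and $e^{\eta a}-1\le(e^\eta-1)a=e^\eta\kappa a$. So deleting $j$ lowers the penalty by at least $(1+\eps)p_j$, and adding $j$ raises it by at most $(1+\eps)e^\eta p_j$. With~\eqref{eq:three}, this gives
\begin{equation}\label{eq:marg}
\nabla_j\le d_j-(1+\eps)p_j\ \ (j\in W),\qquad \Delta_j\ge g_j-(1+\eps)e^\eta p_j\ \ (j\notin W).
\end{equation}

\paragraph{Feasibility.} No deletion improves $\Psi$ by more than $\eps/m$, so $\sum_{j\in W}\nabla_j\ge-\eps$. By~\eqref{eq:marg} and the self-bounding inequality $d(W)\le1$, we get $(1+\eps)p(W)\le1+\eps$. That is,
\begin{equation}\label{eq:spend}
p(W)=\sum_kz_k\,\frac{L_k(W)}B\le1.
\end{equation}
If $L_k(W)>B$ for some $k$, then $z_k>1$, and the $k$-th term alone exceeds $1$. Hence $W$ satisfies every packing constraint.

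\paragraph{Bounding a deviation by its price.} Substituting~\eqref{eq:marg} into Lemma~\ref{lem:swap},
\[ g(T\setminus W)\le d(W\setminus T)+\eps+(1+\eps)\big(e^\eta p(T\setminus W)-p(W\setminus T)\big). \]
Add the inequality $g(T\cap W)\le d(T\cap W)$, and add $(1+\eps)(e^\eta-1)\,p(T\cap W)\ge0$ to the right side. Using $d(W)\le1$ and $p(T)\le sZ$, we obtain
\begin{equation}\label{eq:dev}
g(T)\le(1+\eps)\big(1+se^\eta Z-p(W)\big).
\end{equation}

\paragraph{Unused capacity is cheap.} It remains to show that $Z$ is not much larger than $p(W)$. By the definition of $z_k$, we have $1-L_k(W)/B=\ln(1/z_k)/(\eta B)$. By Jensen's inequality,
\[ Z-p(W)=\frac1{\eta B}\sum_kz_k\ln\frac1{z_k}\le\frac{Z\ln(K/Z)}{\eta B}. \]
If $Z\ge1$, then $Z\ln(K/Z)\le Z\ln K$. If $Z<1$, then $Z\ln(K/Z)\le\ln K+1/e$. In both cases it is at most $\ln(3K)\max(Z,1)$. Therefore
\[ Z-p(W)\le\frac r\eta\max(Z,1). \]
Together with~\eqref{eq:spend}, this gives $\max(Z,1)\le1/(1-r/\eta)=\eta/\sqrt r$. Hence $Z\le p(W)+\sqrt r$. Using~\eqref{eq:spend} once more,
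\[ 1+se^\eta Z-p(W)\le1+(se^\eta-1)\,p(W)+se^\eta\sqrt r\le se^\eta(1+\sqrt r)=s\,\bar\gamma(r). \]
The lemma now follows from~\eqref{eq:dev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
For existence, take $\eps=0$ and let $W$ maximize $\Psi$ over the independent sets. Apply Lemma~\ref{lem:main} with $s=1$, and then Lemma~\ref{lem:cert}.

Now suppose $B\ge16\ln(3K)/\delta^2$, so that $\sqrt r\le\delta/4\le1/4$. Take $\eps=\delta/10$. Then
\[ (1+\eps)\,\bar\gamma(r)\le e^{\eps+2\sqrt r+r}\le e^{\delta/10+9\delta/16}\le2^\delta\le1+\delta. \]
So the output of {\sc Local} lies in the $(\delta,1+\delta)$-core.

We finally bound the running time. Since $\eta B\ge\ln(3K)>1$ and $B\ge1$, we have $Ke^{-\eta B}\le1/3$ and $\kappa B\ge\eta B/(1+\eta)\ge1/2$. Thus $\Psi(\emptyset)\ge-1$. Also $\Psi\le1+\ln m$ everywhere. It suffices to compute the gain of each move to within $\eps/(4m)$, and to accept the move if the computed gain exceeds $\eps/(2m)$. Each accepted move then gains at least $\eps/(4m)$, and the final committee is an $\eps$-local optimum. So there are $O((m/\delta)\log m)$ moves, each chosen from $O(m^2)$ possibilities.
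\end{proof}

\section{The Exact Threshold: Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We use the Chernoff bounds in the following form. Let $X$ be a sum of independent random variables with values in $[0,1]$. If $\E X\le t/\gamma$ with $\gamma\ge1$, then $\Pr[X\ge t]\le e^{-tI(\gamma)}$. Also, $\Pr[X\le(1-\eps)\E X]\le e^{-\eps^2\E X/2}$ for $\eps\in(0,1)$.

\subsection{Upper Bound}

We spend most of the capacity on a rounded fractional optimum, and apply Lemma~\ref{lem:main} to the few voters it fails. Since $\gamma^*$ is continuous and $\gamma>\gamma^*(r)$, we can fix $\eps\in(0,1)$ such that
\[ \frac{\gamma_1}{(1-\eps)^2}+\eps\le\gamma,\qquad\text{where }\gamma_1=\gamma^*\Big(\frac r{1-\eps}\Big). \]
Next fix $a\ge1$ so large that $\xi=e^{-\eps^2(a-1)/2}$ satisfies $3\xi\,\bar\gamma(r/\eps)\le\eps^2$. These choices depend only on $r$ and $\gamma$.

\paragraph{First stage.} Let $x\in[0,1]^C$ maximize $\sum_i\ln(1+u_i(x))$ subject to $\sum_ja_{kj}x_j\le B$ for all $k$. Here $u_i(x)=\sum_ju_{ij}x_j$. For $T\in\F$, the derivative of this objective from $x$ towards $\mathbf 1_T$ is non-positive. Hence
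\begin{equation}\label{eq:frac}
\sum_{i\in V}\frac{u_i(T)}{1+u_i(x)}\le\sum_{i\in V}\frac{u_i(x)}{1+u_i(x)}\le n.
\end{equation}

Put each $j$ in $W_1$ independently with probability $(1-\eps)x_j/\gamma_1$. For each $k$,
\[ \Pr\big[L_k(W_1)>(1-\eps)B\big]\le e^{-(1-\eps)B\,I(\gamma_1)}=e^{-rB}\le\frac1{3K}. \]
Let $\mu_i=\E[u_i(W_1)]=(1-\eps)u_i(x)/\gamma_1$. Call voter $i$ {\em unlucky} if $u_i(W_1)+a<(1-\eps)\mu_i+1$. This requires both $\mu_i>a-1$ and $u_i(W_1)<(1-\eps)\mu_i$, so it has probability at most $\xi$. By Markov's inequality, the set $U$ of unlucky voters has size more than $3\xi n$ with probability at most $1/3$.

We can therefore fix $W_1$ with $|U|\le3\xi n$ and $L_k(W_1)\le(1-\eps)B$ for all $k$. Every $i\notin U$ satisfies
\begin{equation}\label{eq:lucky}
u_i(W_1)+a\ge\frac{(1-\eps)^2}{\gamma_1}\big(1+u_i(x)\big).
\end{equation}

\paragraph{Second stage.} If $U$ is empty, let $W_2=\emptyset$. Otherwise apply Lemma~\ref{lem:main} to the voters in $U$ alone, with capacity $\eps B$, tolerance $0$ and $s=1/\eps$. As $\bar\gamma$ is increasing, this gives a committee $W_2$ with all loads at most $\eps B$ such that, for all $T\in\F$,
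\begin{equation}\label{eq:unlucky}
\sum_{i\in U}\frac{u_i(T)}{u_i(W_2)+1}\le\frac{|U|\,\bar\gamma(r/\eps)}\eps\le\eps n.
\end{equation}

The committee $W=W_1\cup W_2$ is feasible. By~\eqref{eq:frac}, \eqref{eq:lucky} and~\eqref{eq:unlucky}, every $T\in\F$ satisfies
\[ \frac1n\sum_{i\in V}\frac{u_i(T)}{u_i(W)+a}\le\frac{\gamma_1}{(1-\eps)^2}+\eps\le\gamma. \]
By Lemma~\ref{lem:cert}, $W$ lies in the $(\gamma-1,\gamma a)$-core. This proves part (a).

\subsection{Lower Bound}

We give each voter her own feasible set of candidates. We then use random constraints to rule out every committee that takes enough from all of these sets.

\paragraph{Parameters.} Fix a rational $\gamma'\in(\gamma,\gamma^*(r))$ and a number $r'\in(I(\gamma'),r)$. For an integer $q\ge2$, let $p=1/(q\gamma')$ and
\[ D_q=\ln\gamma'+(q-1)\ln\frac{1-1/q}{1-p}. \]
As $q\to\infty$ we have $D_q\to I(\gamma')$, so we can fix $q$ with $D_q<r'$. Let $B$ be a large integer. By Stirling's formula,
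\begin{equation}\label{eq:bin}
\Pr[\mathrm{Bin}(qB,p)=B+1]=e^{-D_qB-O(\log B)}\ge2e^{-r'B}.
\end{equation}
Let $N$ be the least integer such that $N\ge B^3$ and $pN$ is an integer.

\paragraph{The instance.} There are $q$ voters and disjoint sets $C_1,\dots,C_q$ of $N$ candidates each. Voter $i$ values the candidates in $C_i$ at $1$ and all others at $0$.

A {\em random row} $R$ is the union of independent, uniformly random $B$-element subsets of $C_1,\dots,C_q$. It imposes the constraint $|W\cap R|\le B$. We take $K=\lceil qNe^{r'B}\rceil$ independent rows. Then $\ln(3K)\le rB$ for large $B$, and each $C_i$ is a feasible committee.

\begin{lemma}\label{lem:rows}
For large $B$, the rows can be chosen so that no feasible committee contains $pN$ candidates from every $C_i$.
\end{lemma}
\begin{proof}
Fix a set $X$ with $|X\cap C_i|=pN$ for all $i$. Draw $B$ candidates from each $C_i$ uniformly {\em with} replacement. The number of draws that land in $X$ has distribution $\mathrm{Bin}(qB,p)$.

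Condition on which draws land in $X$. Since $p\le1/2$, any two draws then coincide with probability at most $1/(pN)$. So all draws are distinct with probability at least $1-qB^2/(pN)\ge1/2$. By~\eqref{eq:bin}, with probability at least $e^{-r'B}$ the draws are distinct and $B+1$ of them lie in $X$.

Conditioned on being distinct, the draws form a random row. Hence $X$ violates a random row with probability at least $e^{-r'B}$, and it satisfies all $K$ rows with probability at most $e^{-qN}$. There are at most $2^{qN}$ choices of $X$, so some choice of rows makes all of them infeasible. Their supersets are then infeasible too.
\end{proof}

With these rows, every feasible $W$ leaves some voter $i$ with $u_i(W)<pN$. For this voter,
\[ \frac1q\,u_i(C_i)-\gamma\,u_i(W)>\frac Nq\Big(1-\frac\gamma{\gamma'}\Big), \]
which exceeds $\alpha$ when $B$ is large. So she blocks alone. This proves part (b).

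\section{Matchings: Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

We use a standard obstruction to rainbow matchings; see, for instance,~\cite{BGS}. The graph consists of two disjoint copies of $K_4$. In each copy, color the three perfect matchings $1$, $2$ and $3$. There are three voters, and voter $i$ values the edges of color $i$ at $1$ and the other edges at $0$.

Within one copy, any two edges of different colors share a vertex. A matching therefore uses at most two colors, and some voter has utility $0$. The four edges of her color form a matching $T$ with $\frac13u_i(T)=\frac43$. She blocks for every $\delta$ and every $\alpha<4/3$. \qed

\paragraph{Remark.} This graph is not bipartite. Aharoni and Berger~\cite{AB} conjectured that any $n$ matchings of size $n+1$ in a bipartite multigraph have a rainbow matching of size $n$. Give each matching its own copies of its edges, and its own voter who values them at $1$. A voter with utility $0$ has a claim worth $(n+1)/n>1$. So every committee in the $(0,1)$-core contains such a rainbow matching. Non-emptiness of this core for bipartite multigraphs would thus imply their conjecture.

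\section{XOS Utilities: Proof of Theorem~\ref{thm:xos}}\label{sec:xos}

\subsection{Upper Bound}

We adapt the global argument of~\cite{MMS}, which deletes part of the optimum to make room for a coalition. Under Definition~\ref{def:core}, the coalition's committee may itself be a basis, so we must also shrink that committee. We shrink both by sampling.

\begin{lemma}\label{lem:thin}
Let $w$ be additive with values in $[0,1]$. Let $R$ contain each element of a set $A$ independently with probability $t\in(0,1]$. Then $\E[\Phi(w(R))]\ge\Phi(w(A))+\ln t$.
\end{lemma}
\begin{proof}
Let $f(t)=\E[\Phi(w(R))]$. Differentiating this polynomial and using Lemma~\ref{lem:phi}(c),
\[ t f'(t)=\E\Big[\sum_{j\in R}\big(\Phi(w(R))-\Phi(w(R-j))\big)\Big]\le1. \]
Integrating $f'$ from $t$ to $1$ gives the claim.
\end{proof}

We also need the following consequence of pipage rounding.

\begin{theorem}[\cite{CCPV}]\label{thm:pipage}
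Let $G$ be monotone and submodular, and let $x$ be a convex combination of indicator vectors of independent sets of a matroid. Let $R$ contain each $j$ independently with probability $x_j$. Then some independent set $X$ has $G(X)\ge\E[G(R)]$.
\end{theorem}

Let $W$ maximize $\gpav$ over the independent sets. Suppose $S$ blocks it using $T$, with $(\delta,\alpha)=(e-1,e)$, and let $t=|S|/n$. For $i\notin S$, choose a clause $w_i$ with $w_i(W)=u_i(W)$. For $i\in S$, choose a clause $w_i$ with $w_i(T)=u_i(T)$. The function
\[ G(X)=\frac1n\sum_{i\notin S}\Phi(w_i(X\cap W))+\frac1n\sum_{i\in S}\Phi(w_i(X\cap T)) \]
is monotone and submodular, and $G\le\gpav$.

Apply Theorem~\ref{thm:pipage} to $x=(1-t)\mathbf 1_W+t\,\mathbf 1_T$. Each member of $W$ is sampled with probability at least $1-t$, and each member of $T$ with probability at least $t$. By monotonicity and Lemma~\ref{lem:thin}, some independent set $X$ satisfies
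\[ \gpav(X)-\gpav(W)\ge(1-t)\ln(1-t)+\frac1n\sum_{i\in S}\big(\ln t+\Phi(u_i(T))-\Phi(u_i(W))\big), \]
where the first term is $0$ if $t=1$.

The slope of $\Phi$ at any point $y$ is at least $1/(y+1)$. For $i\in S$, we have $t\,u_i(T)\ge e\,(u_i(W)+1)$. Therefore
\[ \Phi(u_i(T))-\Phi(u_i(W))\ge\ln\frac{u_i(T)+1}{u_i(W)+1}>1-\ln t. \]
It follows that $\gpav(X)-\gpav(W)>(1-t)\ln(1-t)+t\ge0$. This contradicts the choice of $W$.

\subsection{Lower Bound}

We use cyclic preferences, as in the lower bounds of~\cite{MSWW,MMS}. There are three voters and three disjoint sets $C_1,C_2,C_3$ of $b$ candidates each, with indices taken modulo $3$. Any $b$ candidates may be chosen, and
\[ u_i(W)=\max\big(|W\cap C_i|,\ \tfrac23|W\cap C_{i+1}|\big). \]

Fix $\delta$ and $\alpha$, and suppose that for every $b$ some committee $W$ lies in the $(\delta,\alpha)$-core. Let $(x_1,x_2,x_3)$ be a limit point, as $b\to\infty$, of the vectors with entries $(1+\delta)|W\cap C_i|/b$. Then $x_1+x_2+x_3\le1+\delta$. Put $U_i=\max(x_i,\frac23x_{i+1})$. Neither $\{i\}$ nor $\{i-1,i\}$ blocks using $C_i$, so for each $i$,
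\[ U_i\ge\tfrac13,\qquad\text{and}\qquad U_i\ge\tfrac23\ \text{ or }\ U_{i-1}\ge\tfrac49. \]
There are two cases.
\begin{enumerate}
\item Some $U_i$ is below $4/9$, say $U_1$. Then $x_2<2/3$ and $U_2\ge2/3$, so $x_3\ge1$. Also $U_1\ge1/3$ gives $x_1+x_2\ge1/3$. The total is at least $4/3$.
\item Every $U_i$ is at least $4/9$. If every $x_i\ge4/9$, the total is at least $4/3$. Otherwise, say $x_1<4/9$. Then $U_1\ge4/9$ forces $x_2\ge2/3$, and $U_3\ge4/9$ forces $x_3\ge4/9$. The total is at least $10/9$.
\end{enumerate}
In both cases $\delta\ge1/9$. This completes the proof of Theorem~\ref{thm:xos}.

\section{Conclusion}

The self-bounding property of smoothed Nash Welfare limits both the gain of a coalition and the total price of a committee. This gives the optimal additive slack for matroids, an asymptotically optimal one for wide packing constraints, and the exact multiplicative threshold for packing constraints of any width.

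Several questions remain. For matchings we ruled out the $(0,1)$-core, but we do not know whether the $(0,\alpha)$-core is always non-empty for some larger constant $\alpha$. The bipartite case is unresolved even for $\alpha=1$. For matroids, we do not know whether a committee in the exact $(0,1)$-core can be found in polynomial time. Finally, the best multiplicative factor for XOS utilities lies between $10/9$ and $e$.

\begin{thebibliography}{99}\small
\bibitem{AB} R.~Aharoni and E.~Berger. Rainbow matchings in $r$-partite $r$-graphs. {\em Electronic Journal of Combinatorics} 16, 2009.
\bibitem{BGS} J.~Bar\'at, A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy. Rainbow matchings in bipartite multigraphs. {\em Periodica Mathematica Hungarica} 74, 2017.
\bibitem{BGP} P.~Becker, M.~Greger and D.~Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
\bibitem{Brualdi} R.~A.~Brualdi. Comments on bases in dependence structures. {\em Bulletin of the Australian Mathematical Society} 1, 1969.
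\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. {\em SIAM Journal on Computing} 40, 2011.
\bibitem{CFS} V.~Conitzer, R.~Freeman and N.~Shah. Fair public decision making. In {\em EC}, 2017.
\bibitem{FMS} B.~Fain, K.~Munagala and N.~Shah. Fair allocation of indivisible public goods. In {\em EC}, 2018.
\bibitem{JMW} Z.~Jiang, K.~Munagala and K.~Wang. Approximately stable committee selection. In {\em STOC}, 2020.
\bibitem{LNNRV} L.-R.~Langevin, V.~V.~Narayan, N.~Ndiaye, N.~Rahman and A.~Vetta. A tight bound on the approximate core for participatory budgeting with three agents. arXiv:2611.36520, 2026.
\bibitem{MPS} T.~Masa\v{r}\'ik, G.~Pierczy\'nski and P.~Skowron. A generalised theory of proportionality in collective decision making. In {\em EC}, 2024.
\bibitem{MMS} I.-A.~Mavrov, K.~Munagala and Y.~Shen. Fair multiwinner elections with allocation constraints. arXiv:2305.02868, 2023.
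\bibitem{MSWW} K.~Munagala, Y.~Shen, K.~Wang and Z.~Wang. Approximate core for committee selection via multilinear extension and market clearing. In {\em SODA}, 2022.
\bibitem{PS} D.~Peters and P.~Skowron. Proportionality and the limits of welfarism. In {\em EC}, 2020.
\bibitem{PST} S.~A.~Plotkin, D.~B.~Shmoys and \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. {\em Mathematics of Operations Research} 20, 1995.
\bibitem{Raghavan} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. {\em Journal of Computer and System Sciences} 37, 1988.
\end{thebibliography}

\end{document}
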